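# Finite models and Veltman completeness for interpretability logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikec and Vuković proved that the interpretability logics ILR and ILP₀ are complete and have the finite model property for generalized Veltman (Verbrugge) semantics. We prove this for every extension of IL whose axioms satisfy a simple syntactic condition. This gives completeness and decidability of ILWR, and of ILW extended by both infinite series of Goris and Joosten. We then prove that ILR and ILWR are complete for *ordinary* Veltman semantics. For ordinary semantics, ILWR and ILW\* have the finite model property, while no logic between ILM₀ and ILR has it.

## 1. Introduction

We consider extensions of the basic interpretability logic IL by principles such as the following.

| | |
|---|---|
| M | $A\rhd B\to A\wedge\Box C\rhd B\wedge\Box C$ |
| M₀ | $A\rhd B\to \Diamond A\wedge\Box C\rhd B\wedge\Box C$ |
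| P | $A\rhd B\to\Box(A\rhd B)$ |
| P₀ | $A\rhd\Diamond B\to\Box(A\rhd B)$ |
| R | $A\rhd B\to\neg(A\rhd\neg C)\rhd B\wedge\Box C$ |
| W | $A\rhd B\to A\rhd B\wedge\Box\neg A$ |
| F | $A\rhd\Diamond A\to\Box\neg A$ |

The logic ILW\* is ILM₀W. A logic has the *finite model property* (FMP) for a semantics if each non-theorem is refuted on a finite frame that validates the logic.

### Previous results

For ordinary Veltman semantics, de Jongh and Veltman proved the FMP of IL, ILM, ILP and ILW [2, 3]. Goris and Joosten proved that ILM₀ and ILW\* are complete [6] and that ILP₀ is incomplete [7].

For Verbrugge semantics, the FMP of ILM₀ and ILW\* was proved in [16, 14]. Mikec and Vuković [15] proved completeness, the FMP and decidability for ILP₀ and ILR.

The table of results in [15] has four open entries, all about ordinary semantics: the completeness of ILR, and the FMP of ILM₀, ILR and ILW\*. That paper also leaves open whether ILWR is complete even for Verbrugge semantics. The obstacles for ILWR were analysed further in [5, 12]; see [10] for a survey. To my knowledge, all these questions have remained open.

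The logic ILWR matters because it is contained in IL(All), the interpretability logic of all reasonable arithmetical theories. Goris and Joosten [8] raised this lower bound by two infinite series of principles, the *slim* and the *broad* series. I know of no earlier completeness or decidability result for the resulting logic.

### New results

Section 3 defines a syntactic class of *guarded* formulas. Each principle in the table above, and each member of the two series, can be written as a guarded formula.

**Theorem A.** Every extension of IL by guarded axioms is complete and has the FMP for Verbrugge semantics. It is decidable if its axioms consist of finitely many guarded formulas together with neither, one or both of the two series. In particular, this applies to ILWR, to ILF, and to ILW plus both series.

**Theorem B.** ILR is complete for ordinary Veltman frames. ILWR and ILW\* are complete for finite ordinary Veltman frames.

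**Theorem C.** No logic $L$ with ILM₀ ⊆ $L$ ⊆ ILR has the FMP for ordinary Veltman semantics.

Every Veltman frame determines a Verbrugge frame with the same valid formulas. So Theorem B strengthens the completeness theorem of [15] for ILR, and Theorem C shows that infinite frames are needed for it. The new entries are in bold below.

| Logic | Verbrugge: complete, FMP | Veltman: complete | Veltman: FMP |
|---|---|---|---|
| ILM₀ | yes | yes | **no** |
| ILW\* | yes | yes | **yes** |
| ILR | yes | **yes** | **no** |
| ILWR | **yes** | **yes** | **yes** |

As one consequence, the series of principles introduced in [13], shown there to be valid on all Veltman frames for ILWR, is already derivable in ILWR.

### Sources of the ideas

The proof of Theorem A adapts Fine's theorem on transitive subframe logics [4], in its algebraic form by relativization (cf. [1]). We relativize to the same maximal points that form the models of [15]. Lemma 3.2 is an analogue of Segerberg's theorem on logics of finite depth [17].

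The cones of Section 4 are a semantic counterpart of the assuring labels of [5], and resemble the open sets of [9]. Vuković [18] transformed Verbrugge models into Veltman models, but that transformation does not preserve frame conditions in general. Sections 5 and 6 give transformations that preserve the conditions we need.

## 2. Preliminaries

Formulas are built from variables and $\bot$ by $\neg,\wedge,\vee,\rhd$. We put
$$A\to B:=\neg A\vee B,\qquad \Box A:=\neg A\rhd\bot,\qquad \Diamond A:=\neg(A\rhd\bot).$$
The connective $\rhd$ binds more weakly than $\wedge,\vee$ and more strongly than $\to$.

The logic IL has the axioms and rules of the provability logic GL, together with:

- $\Box(A\to B)\to A\rhd B$;
- $(A\rhd B)\wedge(B\rhd C)\to A\rhd C$;
- $(A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C$;
- $A\rhd B\to(\Diamond A\to\Diamond B)$;
- $\Diamond A\rhd A$.

Logics are closed under modus ponens, necessitation and substitution. It is standard that IL proves $A\rhd A\wedge\Box\neg A$ (see [5, §2]). IL also proves $\Diamond A\wedge\Box C\to\neg(A\rhd\neg C)$, so ILM₀ ⊆ ILR.

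A **Veltman frame** is a triple $(W,R,\{S_w\})$ where $W\neq\emptyset$, the relation $R$ is transitive and conversely well-founded, each $S_w$ is a preorder on $R[w]=\{u:wRu\}$, and $wRuRv$ implies $uS_wv$. We have $w\Vdash A\rhd B$ iff every $u\in R[w]$ forcing $A$ has an $S_w$-successor forcing $B$.

We use the following known correspondences [7, 11]. A Veltman frame validates

- M₀ iff $wRxRuS_wvRz$ implies $xRz$;
- R iff $wRxRuS_wvRz$ implies $uS_xz$;
- W iff for no $w$ is there an infinite sequence $x_0Ru_0S_wx_1Ru_1S_w\cdots$.

A **Verbrugge frame** is a triple $(X,<,\{S_\xi\})$ where $X\ne\emptyset$ and $<$ is transitive and conversely well-founded. We use Greek letters for its points and write ${\uparrow}\xi=\{\eta:\xi<\eta\}$. Each $S_\xi$ relates points of ${\uparrow}\xi$ to nonempty subsets of ${\uparrow}\xi$, subject to:

1. if $\xi<\eta\le\zeta$, then $\eta S_\xi\{\zeta\}$;
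2. if $\eta S_\xi V$ and $\zeta S_\xi V_\zeta$ for all $\zeta\in V$, then $\eta S_\xi\bigcup_{\zeta\in V}V_\zeta$;
3. if $\eta S_\xi V$ and $V\subseteq V'\subseteq{\uparrow}\xi$, then $\eta S_\xi V'$.

Here $\xi\Vdash A\rhd B$ iff for every $\eta>\xi$ forcing $A$ there is $V$ with $\eta S_\xi V$ all of whose points force $B$. We also regard $\rhd,\Box,\Diamond$ as operations on subsets of $X$. IL is sound for both semantics.

## 3. Guarded logics

### 3.1 Guarded formulas

The *guards* are defined inductively. Variables and $\bot$ are guards; a conjunction is a guard if one of its conjuncts is; a disjunction is a guard if both disjuncts are.

Let $\mathcal P$ and $\mathcal N$ be the least classes of formulas such that:

- both contain the variables and $\bot$, and both are closed under $\wedge$ and $\vee$;
- if $A\in\mathcal N$ then $\neg A\in\mathcal P$, and if $A\in\mathcal P$ then $\neg A\in\mathcal N$;
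- if $A\in\mathcal N$ and $G\in\mathcal P$ is a guard, then $A\rhd G\in\mathcal P$ and $G\rhd A\in\mathcal N$.

A formula is **guarded** if it belongs to $\mathcal P$.

To write a scheme as a single formula, replace $A,B,C$ by $a,b,\neg c$, where $a,b,c$ are variables, and cancel double negations. This does not change the logic it axiomatizes. The formulas $a\rhd b$, $\Diamond a$ and $\Box\neg a$ (that is, $a\rhd\bot$) lie in $\mathcal P\cap\mathcal N$. Moreover, $\mathcal P$ is closed under $\Box$ and $\mathcal N$ under $\Diamond$. It follows that M, M₀, P, P₀, R, W and F are guarded.

In this notation the slim series of [8] is axiomatized by its even members $\mathsf X_n\to\mathsf Y_n\rhd\mathsf Z_n$, where
$$\mathsf X_0=a_0\rhd b_0,\qquad \mathsf Y_0=\neg(a_0\rhd c_0),\qquad \mathsf Z_0=b_0\wedge\Box\neg c_0,$$
$$\begin{aligned}
\mathsf X_{n+1}&=a_{n+1}\rhd (b_{n+1}\wedge \mathsf X_n),\\
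\mathsf Y_{n+1}&=\neg(a_{n+1}\rhd c_{n+1})\wedge(e_{n+1}\rhd\mathsf Y_n),\\
\mathsf Z_{n+1}&=b_{n+1}\wedge\mathsf X_n\wedge\Box\neg c_{n+1}\wedge(e_{n+1}\rhd a_n)\wedge(e_{n+1}\rhd\mathsf Z_n).
\end{aligned}$$
By induction, $\mathsf X_n\in\mathcal P\cap\mathcal N$, $\mathsf Y_n\in\mathcal N$, and $\mathsf Z_n$ is a guard in $\mathcal P$. So these axioms are guarded. Up to equivalence, the odd members arise by substituting $\bot$ for $c_0$ and $a_0$ for $b_0$, which preserves guardedness.

The broad series consists of R and, for $n\ge1$, the formulas
$$a\rhd b\to\big(\mathsf U_n\wedge(d_n\rhd a)\big)\rhd b\wedge\Box\neg c,$$
where $\mathsf U_1=\Diamond\neg(d_1\rhd c)$ and $\mathsf U_{n+1}=\Diamond((d_n\rhd d_{n+1})\wedge\mathsf U_n)$. Since $\mathsf U_n\in\mathcal N$, these are guarded too.

### 3.2 Algebras

An *IL-algebra* is a Boolean algebra with a binary operation $\rhd$ satisfying the following laws, where $a^\circ:=a\wedge\neg\Diamond a$.

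- (A1) $(a\wedge b)\rhd b=1$.
- (A2) $(a\rhd b)\wedge(b\rhd c)\le a\rhd c$.
- (A3) $(a\rhd c)\wedge(b\rhd c)\le(a\vee b)\rhd c$.
- (A4) $\Diamond a\rhd a=1$.
- (A5) $a\rhd a^\circ=1$.

A formula is *valid* in an algebra if it always takes the value $1$. Each of the five laws expresses the validity of a guarded theorem of IL. In particular, the Lindenbaum algebra of any logic extending IL is an IL-algebra.

By (A1) and (A2), $\rhd$ is antitone in its first argument and monotone in its second. By (A1)–(A4), $\Diamond$ preserves finite joins and $\Diamond\Diamond a\le\Diamond a$. Splitting $a$ into $a\wedge d$ and $a\wedge\neg d$ gives $\Box d\le a\rhd(a\wedge d)$. Hence
$$\Box d\wedge(a\rhd b)=\Box d\wedge\big((a\wedge d)\rhd(b\wedge d)\big).\tag{1}$$
We also have
$$a\ne0\ \Longrightarrow\ a^\circ\ne0.\tag{2}$$
Indeed, if $a^\circ=0$, then (A5) gives $\Diamond a=0$, so $a=a^\circ=0$.

For an element $m$ of an IL-algebra $\mathfrak A$, the *relativization* $\mathfrak A_m$ is the Boolean algebra $\{a:a\le m\}$, with top $m$ and with the operation $a\rhd_m b=m\wedge(a\rhd b)$.

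**Lemma 3.1.** Every guarded formula valid in $\mathfrak A$ is valid in $\mathfrak A_m$. In particular, $\mathfrak A_m$ is an IL-algebra.

*Proof.* Assign elements below $m$ to the variables. Let $|A|$ and $|A|_m$ be the values of $A$ in $\mathfrak A$ and $\mathfrak A_m$. Every guard $G$ satisfies $|G|\le m$. We show by simultaneous induction that
$$m\wedge|A|\le|A|_m\quad(A\in\mathcal P),\qquad\qquad |A|_m\le|A|\quad(A\in\mathcal N).$$
The atomic and Boolean cases are immediate, using $|\neg A|_m=m\wedge\neg|A|_m$.

Let $A\in\mathcal N$, and let $G\in\mathcal P$ be a guard. Then $|A|_m\le|A|$ and $|G|=m\wedge|G|\le|G|_m$. Therefore
$$|A|\rhd|G|\ \le\ |A|_m\rhd|G|_m,\qquad\qquad |G|_m\rhd|A|_m\ \le\ |G|\rhd|A|.$$
Taking meets with $m$ gives the two remaining cases.

So if $A\in\mathcal P$ and $|A|=1$, then $|A|_m=m$. ∎

**Lemma 3.2.** An IL-algebra $\mathfrak B$ with $g$ generators that satisfies $\Diamond^n1=0$ is finite. Its size is bounded by a computable function of $g$ and $n$.

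*Proof.* Put $d_k=\Box^k0$ and $B_k=\{a\in\mathfrak B:a\le d_k\}$. Then $B_0=\{0\}$ and $B_n=\mathfrak B$.

As a Boolean algebra, $\mathfrak B$ is generated by the $g$ generators and all elements $a\rhd b$. The map $a\mapsto a\wedge d_{k+1}$ is a Boolean homomorphism onto $B_{k+1}$. By (1), the image of $a\rhd b$ depends only on $a\wedge d_k$ and $b\wedge d_k$. So the Boolean algebra $B_{k+1}$ is generated by at most $g+|B_k|^2$ elements. The lemma follows by induction on $k$. ∎

**Lemma 3.3.** Every finite nontrivial IL-algebra is isomorphic to the algebra of all subsets of a finite Verbrugge frame.

*Proof.* Identify the Boolean algebra with $2^X$, and put $\xi<\eta$ iff $\xi\in\Diamond\{\eta\}$. Since $\Diamond$ preserves joins, $\xi\in\Diamond A$ iff ${\uparrow}\xi$ meets $A$. The relation $<$ is transitive because $\Diamond\Diamond a\le\Diamond a$, and irreflexive by (2) applied to singletons.

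For $\eta\in{\uparrow}\xi$ and $V\subseteq{\uparrow}\xi$, put $\eta S_\xi V$ iff $\xi\in\{\eta\}\rhd V$. Such a $V$ is nonempty, because $\xi\in\Diamond\{\eta\}$. Frame condition 1 follows from (A1), (A2) and (A4). Conditions 2 and 3 follow from (A1)–(A3).

Finally, by (1) with $d={\uparrow}\xi$ and by (A1)–(A3), we have $\xi\in A\rhd B$ iff $\eta S_\xi(B\cap{\uparrow}\xi)$ for every $\eta\in A\cap{\uparrow}\xi$. By condition 3, this is the forcing clause for $\rhd$. ∎

### 3.3 Proof of Theorem A

Let $L$ be axiomatized over IL by guarded formulas, and suppose $L\nvdash\neg\varphi$. Let $\mathfrak A$ be the Lindenbaum algebra of $L$, and write $[\psi]$ for the class of $\psi$. Put
$$D=\{[\psi]:\psi\text{ is a subformula of }\varphi\},\qquad n=|D|,\qquad m=\bigvee_{a\in D}a^\circ .$$

For $a\in D$ we have $a^\circ\le a\wedge m$, so $a\rhd(a\wedge m)=1$ by (A5). Hence
$$a\rhd b=(a\wedge m)\rhd(b\wedge m)\qquad(a,b\in D).$$
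Assign $[p]\wedge m$ to each variable $p$. By induction, every subformula $\psi$ of $\varphi$ has value $[\psi]\wedge m$ in $\mathfrak A_m$. The value of $\varphi$ is at least $[\varphi]^\circ$, so it is nonzero by (2).

The diamond of $\mathfrak A_m$ is $\Diamond_ma=m\wedge\Diamond a$. Thus $\Diamond_m^nm$ is a finite join of elements
$$a_0^\circ\wedge\Diamond\big(a_1^\circ\wedge\Diamond(\cdots\wedge\Diamond a_n^\circ)\big),\qquad a_0,\dots,a_n\in D.$$
In each of these, $a_i=a_j$ for some $i<j$. The subterm beginning with $a_i^\circ$ is then below $\neg\Diamond a_i\wedge\Diamond^{j-i}a_i=0$. Therefore $\Diamond_m^nm=0$.

Let $\mathfrak B$ be the subalgebra of $\mathfrak A_m$ generated by the values of the variables of $\varphi$. By Lemma 3.1 it is an IL-algebra validating the axioms of $L$. By Lemma 3.2 it is finite. By Lemma 3.3, $\varphi$ is satisfiable on a finite Verbrugge frame validating $L$, of size bounded computably in $\varphi$.

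For decidability it now suffices to decide whether a given finite frame validates the axioms. This is clear for finitely many axioms.

In the broad series, $\mathsf U_n$ implies $\Diamond^n\top$. So the members with $n\ge|X|$ are automatically valid.

For the slim series, let $T_n\subseteq(2^X)^4$ be the set of values taken by $(a_n,\mathsf X_n,\mathsf Y_n,\mathsf Z_n)$ under all valuations. Validity of the $n$-th axiom can be read off from $T_n$. Each stage uses fresh variables, so $T_{n+1}$ is computed from $T_n$ by a rule independent of $n$. It therefore suffices to check $T_0,T_1,\dots$ until a set repeats. ∎

## 4. Cones

Fix a finite Verbrugge frame $(X,<,\{S_\xi\})$. A **cone of $\xi$** is a set $K\subseteq{\uparrow}\xi$ such that $\eta\in K$ and $\eta S_\xi V$ imply $V\cap K\ne\emptyset$.

The sets $\emptyset$ and ${\uparrow}\xi$ are cones of $\xi$, and so is any union of cones of $\xi$. By frame condition 1, cones are upward closed.

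**Lemma 4.1.** For $A,B\subseteq X$, we have $\xi\notin A\rhd B$ iff some cone of $\xi$ meets $A$ and misses $B$.

*Proof.* The direction from right to left is immediate. For the converse, let $K$ be the set of $\eta>\xi$ for which there is no $V\subseteq B$ with $\eta S_\xi V$. This set meets $A$ by assumption, misses $B$ by condition 1, and is a cone by condition 2. ∎

For $O,K\subseteq X$ define
$$\begin{aligned}
\lambda_\xi(O,K)&=\text{the largest cone of $\xi$ contained in }\{\zeta\in O:{\uparrow}\zeta\subseteq K\},\\
\lambda^s_\xi(O,K)&=\text{the largest cone of $\xi$ contained in }\{\zeta\in O:{\uparrow}\zeta\subsetneq K\}.
\end{aligned}$$
Both are monotone in $K$.

**Lemma 4.2 (lifting).** Let $O$ be a cone of $\xi$, let $\eta\in O$, and let $K$ be a cone of $\eta$. Suppose that the frame validates R, or that it validates M₀ and $K={\uparrow}\eta$. Then $K\subseteq\lambda_\xi(O,K)$. If the frame also validates W, then $K\subseteq\lambda^s_\xi(O,K)$.

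*Proof.* Let $\zeta\in K$, and put $A=\{\zeta\}$, $C=K$ and $B=X\setminus(O\cap\Box K)$.

In the first case $\eta\in\neg(A\rhd\neg C)$ by Lemma 4.1. In the second case $\eta\in\Diamond A\cap\Box C$. The cone $O$ contains $\eta$ and misses $B\cap\Box C$, so the consequent of R, respectively M₀, fails at $\xi$. Hence $\xi\notin A\rhd B$. By Lemma 4.1, $\zeta$ lies in a cone of $\xi$ contained in $O\cap\Box K$.

If W is valid, then $A\rhd(B\cup\Diamond A)\subseteq A\rhd B$. So this cone can be chosen to miss $\Diamond A$ as well. Each of its points then has all its successors in $K\setminus\{\zeta\}$. ∎

**Lemma 4.3 (transfer).** Let $(W,R,\{S_w\})$ be a Veltman frame and $\pi:W\to X$ a surjection. Suppose that for every $w\in W$:

- (T1) if $wRu$, then $\pi(S_w[u])$ is a cone of $\pi w$;
- (T2) if $K$ is a cone of $\pi w$ and $\eta\in K$, then some $u\in R[w]$ has $\pi u=\eta$ and $\pi(S_w[u])\subseteq K$.

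Then every formula satisfiable on $X$ is satisfiable on $W$.

*Proof.* Pull the valuation back along $\pi$. We show by induction that $w$ and $\pi w$ force the same formulas. If $u$ witnesses $w\nVdash A\rhd B$, then $\pi(S_w[u])$ is a cone of $\pi w$ meeting $A$ and missing $B$. Conversely, (T2) turns such a cone into a witness $u$. Now apply Lemma 4.1. ∎

By Theorem A, each of ILR, ILWR and ILW\* is complete for its finite Verbrugge frames. To prove Theorem B, it therefore suffices to construct over each such frame a Veltman frame for the same logic that satisfies the hypotheses of Lemma 4.3. For ILWR and ILW\* that frame must be finite.

## 5. Veltman frames for ILR and ILWR

Let $X$ be a finite Verbrugge frame validating R. For ILR put $\Lambda=\lambda$. For ILWR the frame also validates W, and we put $\Lambda=\lambda^s$. We call the latter the *strict case*.

### 5.1 The tree of cells

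We build a tree whose vertices are called *cells*. Each cell $c$ has a *core* $K_c\subseteq X$. The *nodes* of $c$ are the pairs $u=(c,\xi)$ with $\xi\in K_c$; we write $[u]=c$ and $\pi u=\xi$. The nodes will be the worlds of the Veltman frame.

The root cell $*$ has core $X$, and we put $t(*)=*$. Every other cell $c$ will have

- an *owner* $o(c)$, which is a node of a proper ancestor $a(c):=[o(c)]$ of $c$;
- a *target* $t(c)$, which is a proper ancestor of $c$.

Informally, a cell is a copy of a cone of its owner. The target records that all successors of nodes of $c$ must lie inside $t(c)$.

Formally, "inside" is the reflexive and transitive relation $\sqsubseteq$ generated by
$$c\sqsubseteq a(c),\qquad c\sqsubseteq t(a(c))\qquad\qquad(c\neq *).$$
Both generating steps lead to proper ancestors, so $\sqsubseteq$ is a partial order. We write $\sqsubset$ for its strict part. Put
$$P(c)=\{o(d):c\sqsubseteq d\ne *\},\qquad Q(c)=P(a(c))\ \ (c\neq *),\qquad Q(*)=\emptyset .$$
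These sets depend only on the branch from $*$ to $c$. We have $Q(c)\subseteq P(c)$, and every member of $P(c)$ is a node of a proper ancestor of $c$. In particular $o(c)\notin Q(c)$.

A cell $c$ has the following children.

- For each node $w$ of $c$ and each cone $K$ of $\pi w$, there is an **R-cell** $\langle w,K\rangle$. It has owner $w$, target $t^2(c)=t(t(c))$, and core $K$.
- For each $w\in Q(c)$, there is an **S-cell** $\langle w,c\rangle$. It has owner $w$, target $c$, and core $\Lambda_{\pi w}(O_w(c),K_c)$.

Here, for $w\in P(c)$, the set $O_w(c)$ is the core of the first cell owned by $w$ on the branch from $*$ to $c$. That first cell is an R-cell, because every S-cell owned by $w$ is preceded by another cell owned by $w$. It is the only R-cell owned by $w$ on the branch, since all such cells are children of $[w]$.

Thus the core of any cell $d$ owned by $w$ is a cone of $\pi w$ contained in $O_w(d)$, and it equals $O_w(d)$ if $d$ is an R-cell. All cores are upward closed.

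Write $c\rightsquigarrow d$ if $c\sqsubseteq d$ or $t(c)\sqsubseteq d$. For $c\ne *$ the definitions give
$$c\sqsubset d\iff a(c)\rightsquigarrow d,\tag{3}$$
$$P(c)=\{o(c)\}\cup P(a(c))\cup P(t(a(c))).\tag{4}$$
Also, $c\sqsubseteq d$ implies $P(d)\subseteq P(c)$.

By (4), cells with the same owner have the same set $P$. If $\langle w,e\rangle$ is an S-cell, then $a(e)$ is inside some cell owned by $w$. Hence
$$P(\langle w,e\rangle)\subseteq Q(e).\tag{5}$$

Let $W$ be the set of all nodes, and define
$$wRu\iff w\in P([u]).$$
If $x\in P(c)$, then $c\sqsubset[x]$, and so $P([x])\subseteq P(c)$. Thus each $P(c)$ is closed under $R$-predecessors, and $R$ is transitive. For $c\neq *$, the set $Q(c)$ consists of the $R$-predecessors of $o(c)$.

All inductions on cells below are on their depth in the tree.

**Lemma 5.1.**

(a) If $c\sqsubseteq d$, then $K_c\subseteq K_d$.

(b) If $\xi\in K_c$, then ${\uparrow}\xi\subseteq K_{t(c)}$. In the strict case this inclusion is proper.

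*Proof.* Use simultaneous induction on $c$. Both claims hold for the root. Otherwise let $a=a(c)$. Since $K_a$ is upward closed and (b) holds for $a$,
$$K_c\subseteq{\uparrow}\pi o(c)\subseteq K_a\cap K_{t(a)}.$$
With the induction hypothesis, this gives (a).

For an S-cell, (b) holds by the definition of $\Lambda$. For an R-cell, $K_c\subseteq K_{t(a)}$ and $t(c)=t(t(a))$, so (b) follows from (b) for $t(a)$. ∎

By (a), $wRu$ implies $\pi u\in O_w([u])\subseteq{\uparrow}\pi w$. So $R$-chains have at most $|X|$ elements, and $R$ is conversely well-founded.

If $w\in Q(c)$, then $wRo(c)$, so $\pi o(c)\in O_w(c)$. As $K_c$ is a cone of $\pi o(c)$, Lemma 4.2 gives
$$K_c\subseteq K_{\langle w,c\rangle}.\tag{6}$$

### 5.2 Combinatorics of cells

**Lemma 5.2.**

(a) If $c\sqsubseteq d$, then $c\rightsquigarrow t(d)$.

(b) For all $k\ge1$, $P(c)\cap P(t^k(c))\subseteq Q(t^k(c))$.

(c) If $c\sqsubseteq d\neq *$ and $o(d)\in Q(c)$, then $c\sqsubseteq t(d)$.

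*Proof.* Each part is proved by induction on $c$. Write $a=a(c)$ when $c\neq *$.

(a) This is trivial if $c=d$. Otherwise $a\rightsquigarrow d$ by (3). If $a\sqsubseteq d$, then $a\rightsquigarrow t(d)$ by induction, so $c\sqsubset t(d)$. Now assume $t(a)\sqsubseteq d$.

If $c$ is an R-cell, apply the induction hypothesis to $t(a)$. Either $t(a)\sqsubseteq t(d)$, whence $c\sqsubset t(d)$, or $t(c)=t^2(a)\sqsubseteq t(d)$.

If $c=\langle w,e\rangle$ is an S-cell, then $a(e)\sqsubseteq c'$ for some cell $c'$ owned by $w$. Since $a(c')=a$, (3) gives $c'\sqsubset d$. So $a(e)\sqsubseteq d$, and by induction $a(e)\rightsquigarrow t(d)$. By (3), $t(c)=e\sqsubset t(d)$.

(b) This is trivial for the root. Let $c$ be an R-cell, and put
$$f=t^k(c)=t^{k+1}(a)=t^k(t(a)).$$
Since $f$ is $a$ or an ancestor of $a$, we have $o(c)\notin P(f)$. The claim now follows from (4) and the induction hypotheses for $a$ and $t(a)$.

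Let $c=\langle w,e\rangle$ be an S-cell. For $k=1$ use (5). For $k>1$ use $P(c)\subseteq Q(e)\subseteq P(e)$ and the induction hypothesis for $e$.

(c) Since $o(d)\notin Q(d)$, we have $c\ne d$, so $a\rightsquigarrow d$. If $a\sqsubseteq d$, then part (a) and (3) give $c\sqsubset t(d)$. If $t(a)\sqsubseteq d$, then by part (b),
$$o(d)\in P(a)\cap P(t(a))\subseteq Q(t(a)).$$
By induction $t(a)\sqsubseteq t(d)$, so again $c\sqsubset t(d)$. ∎

Call $d\neq *$ a **$w$-cell** if $o(d)=w$ or $w\in Q(d)$. These alternatives exclude each other, and both imply $w\in P(d)$. For a $w$-cell $d$ put
$$r_w(d)=\begin{cases}e&\text{if $d$ is an S-cell }\langle w,e\rangle,\\ d&\text{otherwise.}\end{cases}$$
Then $r_w(d)$ is a $w$-cell fixed by $r_w$.

**Lemma 5.3.**

(a) If $w\in P(c)$, there is a $\sqsubseteq$-least $w$-cell $d$ with $c\sqsubseteq d$. We denote it by $c^w$.

(b) If $c\sqsubset d$ are $w$-cells, then $w\in Q(c)$.

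(c) If $c\sqsubseteq d$ are $w$-cells, then $r_w(c)\sqsubseteq r_w(d)$.

*Proof.* (a) Use induction on $c$. If $c$ is a $w$-cell, take $c$ itself. Otherwise $w\neq o(c)$ and $w\notin P(a(c))$. Then $a(c)$ is inside no $w$-cell, and $w\in P(t(a(c)))$ by (4). By (3), the cells $c$ and $t(a(c))$ are inside exactly the same $w$-cells, so the induction hypothesis applies.

(b) The cell $[w]$ is a proper ancestor of $d$. By (3), $d$ is $a(c)$ or an ancestor of $a(c)$. Hence $o(c)\ne w$.

(c) Assume $c\ne d$. By (b), $w\in Q(c)$, so $r_w(c)=c$. If $r_w(d)\ne d$, then $o(d)=w$ and $r_w(d)=t(d)$, and Lemma 5.2(c) applies. ∎

### 5.3 The relations $S_w$

For $u,v\in R[w]$ define
$$\rho_w(u)=r_w([u]^w),\qquad\qquad uS_wv\iff\rho_w(v)\sqsubseteq\rho_w(u).$$
Clearly $S_w$ is a preorder on $R[w]$. We need two facts:
$$wRuRz\ \Longrightarrow\ [z]\sqsubseteq\rho_w(u),\tag{7}$$
$$d\text{ is a $w$-cell and }[z]\sqsubseteq d\ \Longrightarrow\ wRz\text{ and }\rho_w(z)\sqsubseteq r_w(d).\tag{8}$$

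For (7), note that $[u]\sqsubseteq[u]^w$ and that $\rho_w(u)$ is $[u]^w$ or its target. So $[u]\rightsquigarrow\rho_w(u)$ by Lemma 5.2(a). By (3), every cell owned by $u$ is inside $\rho_w(u)$, and $[z]$ is inside such a cell. Fact (8) follows from Lemma 5.3(a) and (c).

**Lemma 5.4.** $(W,R,\{S_w\})$ is a Veltman frame validating R.

*Proof.* If $wRuRz$, then (7) and (8) give $\rho_w(z)\sqsubseteq\rho_w(u)$, that is, $uS_wz$. So we have a Veltman frame.

Suppose $wRxRuS_wvRz$, and let $d=[u]^x$. The owner of $d$ is $x$ or an $R$-successor of $x$, so $w\in Q(d)$. Thus $d$ is a $w$-cell with $r_w(d)=d$, and (8) gives $\rho_w(u)\sqsubseteq d$. With (7) we obtain
$$[z]\sqsubseteq\rho_w(v)\sqsubseteq\rho_w(u)\sqsubseteq d.$$
Now (8), applied with $x$ in place of $w$, gives $xRz$ and $\rho_x(z)\sqsubseteq r_x(d)=\rho_x(u)$. Hence $uS_xz$. ∎

Fix $w$. For a $w$-cell $d$ with $r_w(d)=d$, put $d^+=d$ if $o(d)=w$, and $d^+=\langle w,d\rangle$ otherwise. Then $d^+$ is owned by $w$, and $r_w(d^+)=d$.

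**Lemma 5.5.** If $wRu$ and $d=\rho_w(u)$, then $\pi(S_w[u])=K_{d^+}$.

*Proof.* Every node $v$ of $d^+$ satisfies $wRv$ and $\rho_w(v)=d$. This proves the inclusion from right to left.

Conversely, let $uS_wv$, and put $e=\rho_w(v)\sqsubseteq d$. The cell $[v]^w$ is $e$ or $e^+$. So $\pi v\in K_{e^+}$ by Lemma 5.1(a) and (6). If $e=d$, we are done.

Otherwise $w\in Q(e)$ by Lemma 5.3(b). Since $d$ is an ancestor of $e$, the sets $O_w(e)$ and $O_w(d)$ are equal; call this set $O$. Then $K_{e^+}=\Lambda_{\pi w}(O,K_e)$, while $K_{d^+}$ is either $O$ or $\Lambda_{\pi w}(O,K_d)$. As $K_e\subseteq K_d$, we get $K_{e^+}\subseteq K_{d^+}$ in both cases. ∎

Lemma 5.5 gives (T1). Applied to the nodes of the R-cell $\langle w,K\rangle$, it gives (T2). The root cell makes $\pi$ surjective. **This proves Theorem B for ILR.**

### 5.4 The strict case

**Lemma 5.6.** In the strict case the frame validates W.

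*Proof.* Suppose $wRxRuS_wv$. Choose a cell $c$ owned by $x$ with $[u]\sqsubseteq c$. Then $w\in Q(c)$, so $d:=\rho_w(u)\sqsubseteq c$ by (8). We have $w\in Q(d)$, either because $d=c$ or by Lemma 5.3(b). Lemma 5.5 gives $\pi v\in K_{\langle w,d\rangle}$. Therefore
$${\uparrow}\pi v\subsetneq K_d\subseteq K_c\subseteq{\uparrow}\pi x.$$
In a sequence $x_0Ru_0S_wx_1Ru_1S_w\cdots$, all $x_i$ with $i\geq 1$ lie in $R[w]$. So the finite sets ${\uparrow}\pi x_i$ strictly decrease from $i=1$ on, and the sequence is finite. ∎

**Lemma 5.7.** In the strict case $W$ is finite.

*Proof.* Every cell has finitely many nodes and finitely many children. By König's lemma it suffices to exclude infinite branches.

Let $n=|X|$, and let $h(c)\le n$ be the largest size of an $R$-chain in $P(c)$. The sets $P(\cdot)$ are closed under $R$-predecessors, so (4) gives
$$h(c)=\max\{h(a(c))+1,\ h(t(a(c)))\}\qquad(c\ne *).$$

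We claim that $h(c)<h(t(c))$ whenever $t(c)\ne *$. For an S-cell $c=\langle w,e\rangle$, (5) gives $h(c)\le h(a(e))<h(e)$. For an R-cell with $a=a(c)$, we have $t^2(a)=t(c)\ne *$, and hence also $t(a)\neq *$. By induction $h(a)<h(t(a))<h(t^2(a))$. Thus $h(c)=h(t(a))<h(t(c))$, which proves the claim.

Consequently, for $c\ne *$, the list $c,t(c),\dots,t^k(c)$ of all non-root iterates has at most $n$ terms. Define the $n$-tuple
$$\sigma(c)=\big(|K_{t^k(c)}|,\dots,|K_{t(c)}|,|K_c|,\infty,\dots,\infty\big).$$
Let $c'$ be a child of $c\ne *$. There are three cases.

- If $c'$ is an S-cell, then $t(c')=c$. So $\sigma(c')$ arises from $\sigma(c)$ by replacing the first $\infty$ with a number.
- If $c'$ is an R-cell and $t(c)=*$, then $t(c')=*$. The only finite entry decreases, because $K_{c'}\subseteq{\uparrow}\pi o(c')\subsetneq K_c$.
- If $c'$ is an R-cell and $t(c)\ne *$, then the entries $|K_{t(c)}|,|K_c|$ are replaced by $|K_{c'}|,\infty$. By Lemma 5.1(b), $K_{c'}\subseteq{\uparrow}\pi o(c')\subsetneq K_{t(c)}$.

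In each case $\sigma(c')$ is lexicographically smaller than $\sigma(c)$. Since $\sigma$ takes finitely many values, every branch is finite. ∎

**This proves Theorem B for ILWR.**

## 6. Finite Veltman frames for ILW\*

Let $X$ be a finite Verbrugge frame validating M₀ and W. Let $W$ consist of all sequences
$$u=(\xi_0,K_0,\xi_1,\dots,K_{n-1},\xi_n),\qquad n\ge0,$$
in which $K_i$ is a cone of $\xi_i$ and ${\uparrow}\xi_{i+1}\subsetneq K_i$. The sets ${\uparrow}\xi_i$ strictly decrease, so $W$ is finite. The map $\pi u=\xi_n$ is onto $X$.

For $w,u\in W$, write $w\prec u$ if $w$ is a proper initial segment of $u$. In that case let $O_w(u)$ be the cone that follows $w$ in $u$. Then
$${\uparrow}\pi u\subsetneq O_w(u)\subseteq{\uparrow}\pi w.\tag{9}$$
Define $wRu$ iff $w\prec u$ and $\pi u\in O_w(u)$. By (9),
$$w\prec uRz\ \Longrightarrow\ wRz.\tag{10}$$
So $R$ is a strict partial order.

The *$w$-blocks* are the following sets, where $K$ ranges over the cones of $\pi w$ and $x$ ranges over $R[w]$:
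$$\begin{aligned}
E(w,K)&=\{u\in R[w]:O_w(u)=K\},\\
E(w,x)&=\{u:x\prec u\text{ and }\pi u\in\lambda^s_{\pi w}(O_w(x),{\uparrow}\pi x)\}.
\end{aligned}$$
The blocks of the first kind are pairwise disjoint and cover $R[w]$. Also $E(w,x)\subseteq E(w,O_w(x))$.

If $x\neq x'$ and $E(w,x)$ meets $E(w,x')$, then $x$ and $x'$ are comparable, say $x\prec x'$. Then $O_w(x)=O_w(x')$, and $E(w,x')\subseteq E(w,x)$ by (9) and the monotonicity of $\lambda^s$.

Hence every $u\in R[w]$ lies in a least $w$-block. Define $S_w[u]$ to be that block. This makes $S_w$ a preorder on $R[w]$. Blocks are closed under $R$-successors because cones are upward closed. So we have a Veltman frame.

The block $E(w,K)$ projects onto $K$, as the sequences $(w,K,\eta)$ with $\eta\in K$ show. Likewise, the sequences $(x,{\uparrow}\pi x,\eta)$ show that $E(w,x)$ projects onto $\lambda^s_{\pi w}(O_w(x),{\uparrow}\pi x)$. Thus (T1) and (T2) hold.

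Finally, suppose $wRxRuS_wv$. By Lemma 4.2, $u\in E(w,x)$. Hence $v\in E(w,x)$, and so $x\prec v$. By (10), $R[v]\subseteq R[x]$, which is the frame condition for M₀. By (9), ${\uparrow}\pi v\subsetneq{\uparrow}\pi x$, which gives W as in Lemma 5.6.

**This completes the proof of Theorem B.** ∎

## 7. Proof of Theorem C

Using variables $p,q,r,s,y$, put
$$\alpha=(p\rhd s\vee y)\wedge\neg(y\rhd s),\qquad\qquad\beta=p\rhd s,$$
$$\begin{aligned}\theta={}&\Diamond r\wedge(r\rhd\alpha\wedge\Diamond r)\wedge(r\rhd\beta\wedge\Diamond r)\\
&\wedge\Box(y\to\Diamond p\wedge\Diamond q)\wedge\Box(s\to\Diamond p\wedge\neg\Diamond q).\end{aligned}$$

**Lemma 7.1.** The formula $\theta$ is not satisfiable on any finite Veltman frame validating M₀.

*Proof.* Suppose $w\Vdash\theta$ in such a frame. The first three conjuncts give an infinite sequence $x_0Ru_0S_wx_1Ru_1S_w\cdots$ in $R[w]$, where $x_i$ forces $\alpha$ for even $i$ and $\beta$ for odd $i$.

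The frame condition for M₀ gives $R[x_{i+1}]\subseteq R[x_i]$. By finiteness these sets stabilize. So there are $x,x'\in R[w]$ with
$$x\Vdash\alpha,\qquad x'\Vdash\beta,\qquad R[x]=R[x'].$$

Since $x\nVdash y\rhd s$, some $y_0\in R[x]$ forces $y$ and has no $S_x$-successor forcing $s$. Choose $p_0\in R[y_0]$ forcing $p$. We have $x'Ry_0Rp_0$, so $\beta$ gives $s_0\Vdash s$ with $p_0S_{x'}s_0$. By M₀, $R[s_0]\subseteq R[y_0]$. Also $s_0\in R[x']=R[x]$.

Choose $p_1\in R[s_0]$ forcing $p$. Then $xRy_0Rp_1$, so $y_0S_xp_1$. By $\alpha$ there is $y_1\Vdash s\vee y$ with $p_1S_xy_1$. Since $y_0S_xy_1$, the world $y_1$ does not force $s$, so it forces $y$.

Now $xRs_0Rp_1S_xy_1$, and M₀ gives $R[y_1]\subseteq R[s_0]$. But $y_1\Vdash\Diamond q$ and $s_0\Vdash\neg\Diamond q$, a contradiction. ∎

**Lemma 7.2.** ILR does not prove $\neg\theta$.

*Proof.* Take eight points $g,a,b,y,s,p,q,r$, and put $U=\{y,s,p,q,r\}$. Order the points by
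$${\uparrow}g=U\cup\{a,b\},\qquad{\uparrow}a={\uparrow}b=U,\qquad{\uparrow}y=\{p,q\},\qquad{\uparrow}s=\{p\},$$
with $p,q,r$ maximal.

For $\xi\in U$, let $N(\xi)=\{{\uparrow}\xi\}$. For $\xi\in\{g,a,b\}$, let $N(\xi)$ consist of the upward closed sets $K\subseteq{\uparrow}\xi$ such that:

- if $r\in K$, then $K={\uparrow}\xi$;
- if $\xi=a$ and $p\in K$, then $s\in K$ or $y\in K$;
- if $\xi=b$ and $p\in K$, then $s\in K$.

For $\eta\in{\uparrow}\xi$ and $V\subseteq{\uparrow}\xi$, put $\eta S_\xi V$ iff every member of $N(\xi)$ containing $\eta$ meets $V$. The members of $N(\xi)$ are upward closed, and ${\uparrow}\xi\in N(\xi)$, so this is a Verbrugge frame. In it, $\xi\Vdash A\rhd B$ iff every member of $N(\xi)$ that meets $A$ also meets $B$.

We claim:

(†) If $\eta\in O\in N(\xi)$ and $\emptyset\ne K\in N(\eta)$, then some $O'\in N(\xi)$ satisfies $K\subseteq O'\subseteq O\cap\Box K$.

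Only three cases can occur.

- If $\xi=g$ and $r\notin K$, take $O'=K$.
- If $\xi=g$ and $r\in K$, then $K=U$ and $O={\uparrow}g$. Take $O'=O$.
- If $\xi\in\{a,b\}$, then $\eta\in\{y,s\}$ and $K={\uparrow}\eta$. Take $O'=K\cup(O\cap\{\eta,s\})$. This set contains $\eta$ and omits $r$. When $\xi=b$ it also contains $s$, because $p\in O$.

Property (†) implies that R is valid. Suppose $\xi\Vdash A\rhd B$, and let $O\in N(\xi)$ contain a point $\eta$ forcing $\neg(A\rhd\neg C)$. Some $K\in N(\eta)$ meets $A$ and is contained in $C$. The set $O'$ given by (†) meets $A$, so it meets $B$. Hence $O$ meets $B\wedge\Box C$, as required.

Make each of the five variables true exactly at the point of the same name. Then $b\Vdash\beta$. Also $a\Vdash\alpha$, since $\{y,p,q\}\in N(a)$. The only member of $N(g)$ containing $r$ contains both $a$ and $b$, and both force $\Diamond r$. So $g\Vdash\theta$. ∎

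Let ILM₀ ⊆ $L$ ⊆ ILR. By Lemma 7.2, $L\nvdash\neg\theta$. By Lemma 7.1, $\neg\theta$ is valid on every finite Veltman frame for $L$. This proves Theorem C. ∎
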